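\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Supp{\operatorname{Supp}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Ass{\operatorname{Ass}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\cd{\operatorname{cd}}
\newcommand\height{\operatorname{height}}
\newcommand\bight{\operatorname{bight}}
\newcommand{\RG}{{\rm R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\rm L}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\begin{document}

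\title[Finiteness and vanishing of local cohomology]
{On the finiteness of Bass numbers and the vanishing of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of big height $b>0$ in an excellent normal local domain
$R$ of dimension $n.$ Suppose that the modules $H^j_I(R)$ have finite Bass
numbers. We prove that $I$ satisfies Serre's dimension inequality and
Faltings' bound $\cd(I,R) \leq n-\lfloor (n-1)/b\rfloor,$ with no further
assumption on the singularities or the characteristic of $R.$ For $b=1$ this
settles the finiteness problem: the Bass numbers are finite if and only if the
socles are finite dimensional, if and only if the complement of $V(I)$ is affine.
Over an arbitrary local ring we bound the number of Artinian modules at the
top of the sequence $H^j_I(R)$ by the superheight of $I.$ We also deduce a
conjecture of Hellus and Schenzel from the existence of big Cohen-Macaulay modules.
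\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a Noetherian ring, $I \subset R$ an ideal and $M$ a finitely
generated $R$-module. We are concerned with the Bass numbers
\[
\mu^i(\fp, H^j_I(M)) = \dim_{k(\fp)} \Ext^i_{R_\fp}(k(\fp), H^j_I(M)_\fp)
\]
of the local cohomology modules. For $i=0$ they are the dimensions of the socles.
We call the pair $(I,M)$ \emph{Bass finite} if these numbers are finite
for all $i,j$ and all primes $\fp.$

Huneke conjectured the finiteness of the socles and of the Bass numbers of
$H^j_I(R)$ for regular rings (cf. \cite[Conjectures 4.3 and 4.4]{Hu}). This holds
for regular local rings that contain a field or are unramified, by work of Huneke and
Sharp and of Lyubeznik (cf. \cite{HS}, \cite{L2}, \cite{L3}), and it is the basis of
the definition of the Lyubeznik numbers. Ma \cite{Ma} has recently shown that it fails
in the ramified case.

For singular rings the failure goes back to Hartshorne \cite{H2}. For
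$R = k[[u,v,x,y]]/(xv-yu)$ and the height one prime $I = (x,y)R$ the socle of
$H^2_I(R)$ is infinite dimensional. Schenzel interpreted this example by means of the
endomorphism ring of $H^1_I(R)$ (cf. \cite[Example 3.5]{S1}). Further examples were
computed on hypersurfaces by Marley and Vassilev \cite{MV} and on determinantal
rings by Schenzel \cite{S2}. Mahmood and Schenzel \cite[Section 5]{MS} asked for a
criterion for the finiteness of their analogue of the highest Lyubeznik number over a
Gorenstein ring.

Our main result gives general reasons for the failure of finiteness.
It says that Bass finiteness, for the single ideal under
consideration, can replace regularity in two classical theorems. We write
$\cd(I,M)$ for the largest $j$ with $H^j_I(M) \neq 0,$ and $\bight I$ for the big height
of $I,$ the largest height of one of its minimal primes.

\begin{theorem} \label{1.1}
Let $(R,\fm)$ be an excellent normal local domain of dimension $n.$ Let $I$ be a
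non-zero proper ideal and $b = \bight I.$ Suppose that $(I,M)$ is Bass finite
for some faithful finitely generated module $M,$ for instance for $M = R.$ Then:
\begin{itemize}
\item[(a)] $\height P \leq b + \height Q$ for every prime $Q$ and every minimal
prime $P$ of $I+Q.$
\item[(b)] If $t = \cd(I,M) > b,$ then $\dim \Supp H^{t-i}_I(M) > i$ for some
$0 \leq i < b.$
\item[(c)] $H^j_I(R) = 0$ for all $j > n - \lfloor (n-1)/b \rfloor.$
\end{itemize}
\end{theorem}

For regular rings (a) is Serre's dimension inequality (cf. \cite[Chapter V]{Se}). For
regular rings containing a field (b) and (c) are due to Faltings (cf. \cite{F}, and
\cite{HL} for refinements), and the bound is sharp by \cite{L1}. Batavia \cite{Ba} has
recently extended it to unramified regular local rings. Both cases of (c) follow from
Theorem \ref{1.1}, applied to the completion, and the finiteness theorems above. The closest
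precedent that we know for a passage from finiteness to vanishing is a theorem of
Huneke and Koh and of Lyubeznik (cf. \cite{HK}, \cite{L2}). It says that over a regular
ring containing a field, $H^j_I(R)=0$ whenever $j > \bight I$ and $\Hom_R(R/I,H^j_I(R))$ is
finitely generated.

For $b \geq 2$ we obtain only necessary conditions for Bass finiteness.
For $b=1$ the answer is complete. The phenomenon found by Hartshorne occurs for every
divisor whose complement is not affine.

\begin{theorem} \label{1.2}
Let $R$ be an excellent normal domain, $I$ an ideal with $\bight I = 1,$ and $M$ a
faithful finitely generated module. Then the following are equivalent:
\begin{itemize}
\item[(i)] $(I,M)$ is Bass finite.
\item[(ii)] $\mu^0(\fp,H^j_I(M)) < \infty$ for all $j \geq 2$ and all primes $\fp.$
\item[(iii)] $\Spec R \setminus V(I)$ is affine.
\end{itemize}
\end{theorem}

In dimension three this solves the problem of Mahmood and Schenzel for divisors on
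complete normal Gorenstein rings (cf. Corollary \ref{5.3}). In arbitrary height the socles
suffice, provided that all ideals are taken into account.

\begin{corollary} \label{1.3}
Let $R$ be a complete normal local domain. Suppose that $\mu^0(\fp,H^j_J(R)) < \infty$
for all ideals $J,$ all $j$ and all $\fp.$ Then $(I,R)$ is Bass finite for every
ideal $I.$ Hence the conclusions of Theorem \ref{1.1} hold for every non-zero proper ideal.
\end{corollary}

One half of the argument needs no hypothesis on the ring. It bears on another of
Huneke's problems in \cite{Hu}, namely to decide which local cohomology modules are Artinian.
The \emph{superheight} of $I$ is the supremum of $\bight IS$ over the Noetherian
$R$-algebras $S$ with $IS \neq S$ (cf. \cite{Ho1}, \cite{Br}).

\begin{theorem} \label{1.4}
Let $R$ be any Noetherian local ring, $M$ a finitely generated module, and $I$ a proper
ideal of superheight at most $s,$ where $s \geq 1.$ If $t = \cd(I,M) > s,$ then at least
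one of the modules
\[
H^{t-s+1}_I(M), \ldots, H^{t}_I(M)
\]
is not Artinian.
\end{theorem}

Finally, let $(R,\fm,k)$ be a Gorenstein local ring and $I$ a proper ideal, with
$c = \height I$ and $d = \dim R/I.$ Hellus and Schenzel conjectured that the natural map
\[
\phi : \Ext^d_R(k,H^c_I(R)) \to k
\]
never vanishes (cf. \cite[Conjecture 2.7]{HeS}). Schenzel proved this for regular rings
containing a field (cf. \cite[Theorem 6.2]{S1}). We record that the general case is
a short consequence of the theorems of Hochster and Andr\'e on big Cohen-Macaulay
modules. This part is independent of the others.

\begin{theorem} \label{1.5}
The map $\phi$ is non-zero for every proper ideal of a Gorenstein local ring.
In particular $\mu^d(\fm,H^c_I(R)) > 0.$
\end{theorem}

The proofs of Theorems \ref{1.1} and \ref{1.4} rest on one observation. Over a regular
local ring containing a field the modules $H^i_\fm(H^j_I(R))$ are injective. Over a complete
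domain, a bounded complex with Artinian cohomology behaves like a sum of shifted injective modules
up to multiplication by one non-zero element, because its Matlis dual splits over the
field of fractions. Top local cohomology is divisible, so it is not affected by
this multiplication.

Section 2 makes the observation precise. We apply it to the first local cohomology module
in Section 3, which gives the dimension inequality, and to the last ones in Section 4,
which gives the vanishing theorem. Section 5 treats socles and ideals of height
one. Section 6 contains the proof of Theorem \ref{1.5}, and Section 7 gives examples.

\section{Preliminaries on Bass numbers and complexes}
All rings are commutative and Noetherian, and complexes are indexed cohomologically. The
dimension of an arbitrary module is the dimension of its support. For a
local ring $(R,\fm,k)$ let $E$ be the injective hull of $k$ and $D = \Hom_R(\cdot,E).$
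A module supported in $\{\fm\}$ is Artinian if and only if its socle is finite dimensional.
If $R$ is complete, a module is Artinian if and only if its dual is finitely generated.

For a faithful finitely generated module $M$ one has $\cd(I,M) = \cd(I,R)$
(cf. \cite[Theorem 2.2]{DNT}). By Serre's criterion, $\Spec R \setminus V(I)$ is affine
if and only if $\cd(I,R) \leq 1.$ We begin with some standard facts.

\begin{lemma} \label{2.1}
Let $I$ be an ideal of $R$ and $M$ a finitely generated module. In {\rm (a)} and
{\rm (b)} let $(R,\fm,k)$ be local.
\begin{itemize}
\item[(a)] A module $H$ has finite Bass numbers at $\fm$ if and only if
$H^i_\fm(H)$ is Artinian for all $i.$
\item[(b)] If $H^j_I(M)$ has finite Bass numbers at $\fm$ for all $j$ with at most one
exception, then this holds for all $j.$
\item[(c)] If $(I,M)$ is Bass finite and $S$ is a flat Noetherian $R$-algebra, then
$(IS, M \otimes_R S)$ is Bass finite.
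\end{itemize}
\end{lemma}

\begin{proof}
Applied to a minimal injective resolution of $H,$ the functor $\Gamma_\fm$ gives a complex
whose $i$-th term is a sum of $\mu^i(\fm,H)$ copies of $E.$ This proves one implication in (a).
The other follows from the spectral sequence
$\Ext^p_R(k,H^q_\fm(H)) \Rightarrow \Ext^{p+q}_R(k,H).$

For (b) use the spectral sequence
\begin{equation} \label{ss}
E_2^{p,q} = H^p_\fm(H^q_I(M)) \Rightarrow H^{p+q}_\fm(M).
\end{equation}
The abutment is Artinian, and so are the terms outside of one row. Hence the terms in the
remaining row are Artinian too.

For (c) we localize at a prime of $S$ and at its contraction. So let
$(R,\fm,k) \to (S,\mathfrak n,l)$ be a flat local homomorphism, and put $H = H^j_I(M).$ Then
$H \otimes_R S = H^j_{IS}(M \otimes_R S),$ and there is a spectral sequence
\[
\Ext^p_{S/\fm S}(l, \Ext^q_R(k,H) \otimes_R S) \Rightarrow \Ext^{p+q}_S(l, H \otimes_R S).
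\]
Its terms are finite dimensional, since the $S/\fm S$-modules $\Ext^q_R(k,H) \otimes_R S$
are finitely generated.
\end{proof}

The next lemma is our substitute for injectivity.

\begin{lemma} \label{2.2}
Let $A$ be a domain, and let $J \subset A$ be an ideal with a minimal prime of height $h.$
Let $X$ be a complex of $A$-modules with bounded and finitely generated cohomology. Let
$\xi \in H^a(X)$ have annihilator zero, and view it as a morphism $A[-a] \to X$ in the
derived category. Then the induced map
\[
H^h_J(A) \to H^{a+h}_J(X)
\]
is non-zero.
\end{lemma}

\begin{proof}
Let $L$ be the field of fractions of $A.$ The complex $X$ has a bounded above resolution by
finitely generated free modules. Therefore
\[
H^0(\RHom_A(X,A[-a])) \otimes_A L \simeq \Hom_L(H^a(X) \otimes_A L, L).
\]
Since $\xi \otimes 1 \neq 0,$ there is a morphism $X \to A[-a]$ whose composite with
$\xi$ is multiplication by an element $f \neq 0$ of $A.$ It remains to see that
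$fH^h_J(A) \neq 0.$

Let $P$ be a minimal prime of $J$ of height $h.$ Then
$H^h_J(A)_P = H^h_{PA_P}(A_P) \neq 0.$ Multiplication by $f$ is surjective on this module,
because $A_P/fA_P$ is zero or has dimension less than $h.$
\end{proof}

\section{On the dimension inequality}
In this section only the module $H^c_I(M),$ $c = \height I,$ is used. For a complete
Gorenstein ring, $D(H^d_\fm(H^c_I(R)))$ is the endomorphism ring of $H^c_I(R)$
(cf. \cite[Theorem 3.2]{S1}). Following the same method, we find a replacement for
the identity element of this ring over an arbitrary complete domain.

\begin{lemma} \label{3.1}
Let $(R,\fm)$ be a complete local domain, $M$ a faithful finitely generated module and $I$
a proper ideal. Put $c = \height I$ and $d = \dim R/I.$ Then $D(H^d_\fm(H^c_I(M)))$
contains an element with annihilator zero.
\end{lemma}

\begin{proof}
We have $\dim R = c+d.$ By Cohen's structure theorem $R = S/\mathfrak q,$ where $S$ is a
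complete Gorenstein local ring of the same dimension. The preimage $J \subset S$ of $I$ has height
$c.$ Put $H = H^c_I(M) = H^c_J(M).$ There are isomorphisms
\[
D(H^d_\fm(H)) \simeq \Ext^c_S(H,S) \simeq \Hom_S(H,H^c_J(S)).
\]
The first is local duality, which over a complete ring holds for arbitrary modules.
The second holds because $\Supp H \subset V(J)$ and $H^j_J(S) = 0$ for $j<c$
(cf. \cite[Lemmas 2.1 and 2.3]{MS}).

The prime $\mathfrak q$ is minimal, so there is an embedding of $S$-modules $R \to S.$ Let
$\psi : M \to S$ be its composite with a non-zero map $M \to R.$ We claim that
$H^c_J(\psi)$ is the required element.

Let $f \in S \setminus \mathfrak q,$ and let
$P \supset J$ be a prime of height $c.$ The image of $f\psi$ is isomorphic to a non-zero
ideal of $R,$ and $P \supset \mathfrak q.$ Hence $(f\psi)_P \neq 0.$ By local duality over the
$c$-dimensional Gorenstein ring $S_P,$ the Matlis dual of $H^c_J(f\psi)_P$ is the completion of
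\[
S_P \to \Hom_{S_P}(M_P,S_P), \quad 1 \mapsto (f\psi)_P.
\]
Thus $fH^c_J(\psi) \neq 0.$
\end{proof}

\begin{theorem} \label{3.2}
In the situation of Lemma \ref{3.1} suppose that $H^c_I(M)$ has finite Bass numbers at $\fm.$
Let $Q$ be a prime such that $I+Q$ is $\fm$-primary. Then $\dim R/Q \leq c.$
\end{theorem}

\begin{proof}
Put $H = H^c_I(M)$ and $X = D(\RG_\fm(H)).$ By Lemma \ref{2.1} (a) the cohomology of $X$
is bounded and finitely generated. By Lemma \ref{3.1} the module $H^{-d}(X)$ contains an element with
annihilator zero. Thus Lemma \ref{2.2} gives
\begin{equation} \label{nonzero}
H^{\height Q - d}_Q(X) \neq 0.
\end{equation}
For $\alpha \geq 1$ the cohomology of $R/Q^\alpha \Lotimes_R H$ is supported in
$V(I+Q) = \{\fm\}.$ So this complex is not changed by $\RG_\fm,$ and
\[
\RHom_R(R/Q^\alpha,X) \simeq D(R/Q^\alpha \Lotimes_R \RG_\fm(H))
\simeq D(R/Q^\alpha \Lotimes_R H).
\]
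The last complex has no cohomology in negative degrees. Passing to the direct limit over
$\alpha$ we get $H^j_Q(X) = 0$ for $j<0.$ Now \eqref{nonzero} shows that
$\height Q \geq d,$ that is, $\dim R/Q \leq c.$
\end{proof}

The induction in the next section passes repeatedly to localizations and completions.
We therefore use a variant of the superheight adapted to these operations.

\begin{definition} \label{3.3}
An \emph{iterated completion} of $R$ is a ring obtained from $R$ by a finite, non-empty
sequence of steps $A \mapsto \widehat{A_\fp},$ $\fp \in \Spec A.$ For a proper ideal
$I \subset R$ put
\[
s(I) = \sup \dim S/Q.
\]
Here $(S,\mathfrak n)$ runs through the iterated completions of $R,$ and $Q$ through
the primes of $S$ such that $IS+Q$ is $\mathfrak n$-primary.
\end{definition}

Clearly $s(I)$ is at most the superheight of $I,$ and $s(IR_\fp) \leq s(I)$ for
$\fp \in V(I).$ Let $A$ be either $R$ or an iterated completion of $R.$ Let $Q$ be a prime of $A$ and
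$P$ a minimal prime of $IA+Q.$ Then
\begin{equation} \label{sI}
\height P/Q \leq s(I).
\end{equation}
Indeed, the ring $S = \widehat{A_P}$ has a prime $Q' \supset QS$ with $\dim S/Q' = \height P/Q,$ and
$IS+Q'$ is primary to its maximal ideal. In particular $s(I) \geq \bight I.$

\begin{corollary} \label{3.4}
Let $R$ be an excellent normal domain, $I$ a proper ideal and $M$ a faithful finitely generated
module. If $(I,M)$ is Bass finite, then $s(I) = \bight I.$
\end{corollary}

\begin{proof}
Let $S$ and $Q$ be as in Definition \ref{3.3}. The completion of an excellent normal local
ring is again excellent and normal. Hence $S$ is a complete domain. It is flat over $R,$ so
$M \otimes_R S$ is faithful and $\height IS \leq \bight I.$ By Lemma \ref{2.1} (c) we may
apply Theorem \ref{3.2} over $S.$ It gives $\dim S/Q \leq \bight I.$
\end{proof}

\section{On the last local cohomology modules}
The following result is the main step towards the vanishing theorem.

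\begin{theorem} \label{4.1}
Let $(R,\fm)$ be a complete local ring, $I$ a proper ideal and $M$ a finitely generated
module. Let $t = \cd(I,M),$ and let $s$ be an integer with $1 \leq s < t.$ Suppose that for each
$0 \leq i < s$ the module $H^{t-i}_I(M)$ has dimension at most $i$ and finite Bass numbers
at $\fm.$ Then there is a prime $Q$ such that $\height I(R/Q) > s.$
\end{theorem}

\begin{proof}
Let $K$ be the \v{C}ech complex of $M$ on a set of generators of $I,$ so that
$H^j(K) = H^j_I(M).$ Let $T = \tau^{>t-s}K$ be its canonical truncation, which retains
the last $s$ cohomology modules, and put $C = \RG_\fm(T).$ There are natural morphisms
\[
K \to T \leftarrow C.
\]
Consider the spectral sequence $H^p_\fm(H^q(T)) \Rightarrow H^{p+q}(C).$ Its terms are
Artinian by Lemma \ref{2.1} (a). They vanish for $p+q>t$ by the assumption on the dimensions.
So the cohomology of $C$ is bounded, Artinian and zero in degrees above $t.$ Moreover
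no non-zero differential starts at $H^0_\fm(H^t(T)) = H^t(T).$ Hence $H^t(C) \to H^t(T)$
is surjective.

The module $N = D(H^t_I(M))$ is non-zero and finitely generated. Choose
$Q \in \Ass N$ and put $A = R/Q.$ For a complex $X$ with bounded cohomology define
\[
X' = \RHom_R(A,D(X)) \quad \text{and} \quad X'' = \tau^{<s-t}X',
\]
both considered in the derived category of $A$-modules. The complexes $K', T', C'$
have no cohomology in degrees below $-t.$ The cohomology of $C''$ is bounded and
finitely generated.

The cone of $T' \to K'$ is $(\tau^{\leq t-s}K)',$ which has cohomology only in degrees
$\geq s-t.$ Therefore $T'' \to K''$ is an isomorphism, and we obtain a morphism
\[
K'' \simeq T'' \to C''.
\]
Since $-t < s-t,$ the induced map on $H^{-t}$ is
\[
\Hom_R(A,N) \to \Hom_R(A,D(H^t(C))).
\]
It is injective, because $H^t(C) \to H^t(T)$ is surjective. By the choice of $Q$ there is an
element $\xi \in H^{-t}(K'')$ with annihilator zero in $A.$ Its image in $H^{-t}(C'')$ has
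annihilator zero as well.

Now suppose that $h = \height IA \leq s.$ By Lemma \ref{2.2} the composite
\[
H^h_I(A) \to H^{h-t}_I(K'') \to H^{h-t}_I(C'')
\]
induced by $\xi$ is non-zero. Hence $H^{h-t}_I(K'') \neq 0.$ The cone of $K'' \to K'$ has
cohomology only in degrees $\geq s-t.$ So its local cohomology vanishes in degree
$h-t-1,$ and $H^{h-t}_I(K'') \to H^{h-t}_I(K')$ is injective. Consequently
\begin{equation} \label{top}
H^{h-t}_I(K') \neq 0.
\end{equation}

On the other hand, consider the projection $K \to K^0 = M.$ Its kernel is a bounded complex
whose terms are finite sums of modules $M_x$ with $x \in I.$ Such an element $x$ acts
invertibly on $(M_x)',$ so that $\RG_I((M_x)') = 0.$ It follows that
$\RG_I(K') \simeq \RG_I(M').$ But $M' = \RHom_R(A,D(M))$ has no cohomology in negative
degrees, and hence neither has $\RG_I(M').$ Since $h - t < 0,$ this contradicts \eqref{top}.
\end{proof}

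Statement (a) below has the form of Faltings' criterion, and (b) follows from it by
his induction (cf. \cite{F}).

\begin{theorem} \label{4.2}
Let $(R,\fm)$ be any local ring, $I$ a proper ideal and $M \neq 0$ a finitely generated module.
Put $t = \cd(I,M),$ and let $s \geq \max\{1,s(I)\}$ be an integer.
\begin{itemize}
\item[(a)] If $t>s,$ then for some $0 \leq i < s$ the module $H^{t-i}_I(M)$ has
dimension greater than $i$ or has an infinite Bass number at $\fm.$
\item[(b)] If $(I,M)$ is Bass finite and $n \geq \max\{1,\dim M\}$ is an integer, then
\[
t \leq n - \lfloor (n-1)/s \rfloor.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Passing to $\hat R$ changes neither $t,$ nor the dimensions of the modules $H^j_I(M),$ nor
their Bass numbers at the maximal ideal. If (a) were false, Theorem \ref{4.1} would
give a prime $Q$ of $\hat R$ with $\height I(\hat R/Q) > s.$ This contradicts \eqref{sI}.

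We prove (b) by induction on $n,$ for all $R, I$ and $M$ at once. The function
$f(n) = n - \lfloor (n-1)/s \rfloor$ is non-decreasing, and $f(n) = n$ for $1 \leq n \leq s.$
If $t \leq s,$ then $t \leq \min\{n,s\} \leq f(n).$ This covers the case $n=1.$

Let $t>s.$ By (a) there are an integer $0 \leq i < s$ and a prime
$\fp \in \Supp H^{t-i}_I(M)$ with $\dim R/\fp \geq i+1.$ Then $\fp \supset I$ and
\[
2 \leq t-i \leq \cd(IR_\fp,M_\fp) \leq \dim M_\fp \leq n-i-1.
\]
The pair $(IR_\fp,M_\fp)$ is Bass finite and $s(IR_\fp) \leq s.$ By induction, and
because $i+1 \leq s,$
\[
t - i \leq n-i-1-\lfloor (n-i-2)/s \rfloor \leq n-i-\lfloor (n-1)/s \rfloor.
\]
Therefore $t \leq f(n).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
By Corollary \ref{3.4} we have $s(I) = b.$ Since $R$ is a catenary domain, (a) follows from
\eqref{sI}. Statements (b) and (c) follow from Theorem \ref{4.2} with $s=b,$ because
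$\cd(I,M) = \cd(I,R).$
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.4}]
An Artinian module is supported in $\{\fm\}$ and has finite Bass numbers. Since $s(I) \leq s,$
the claim follows from Theorem \ref{4.2} (a).
\end{proof}

We also obtain a singular version of the vanishing theorem of Barth type, known for
local complete intersections in projective space from the work of Ogus \cite{O}.

\begin{corollary} \label{4.3}
Let $R$ be an excellent normal local domain and $I$ a proper ideal with $\bight I = b \geq 1.$
If $H^j_I(R)$ is Artinian for all $j \neq b,$ then $H^j_I(R) = 0$ for all $j \geq 2b.$
\end{corollary}

\begin{proof}
Lemma \ref{2.1} (b), applied to all localizations, shows that $(I,R)$ is Bass finite. Let
$t = \cd(I,R) > b.$ By Theorem \ref{1.1} (b) some module $H^{t-i}_I(R)$ with $0 \leq i<b$ has
positive dimension. Then $t-i = b,$ and so $t \leq 2b-1.$
\end{proof}

\section{On socles and the case of height one}
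We first prove a version of Theorem \ref{1.2} which locates the infinite socles.

\begin{theorem} \label{5.1}
Let $R, I$ and $M$ be as in Theorem \ref{1.2}. Let $\fp$ be a minimal element of
$\bigcup_{j \geq 2} \Supp H^j_I(M).$ Then $\mu^0(\fp,H^j_I(M))$ is infinite for some
$j \geq 2.$
\end{theorem}

\begin{proof}
We may assume that $R$ is local with maximal ideal $\fp.$ Suppose that the claim is false.
Then $H^j_I(M)$ is Artinian for all $j \geq 2,$ while $H^0_I(M)$ is finitely generated. So
for $j \neq 1$ the module $H^j_I(M)$ has finite Bass numbers at every prime. By Lemma \ref{2.1} (b)
the pair $(I,M)$ is Bass finite. Theorem \ref{1.1} (c) with $b=1$ gives $\cd(I,M) \leq 1,$
contrary to the choice of $\fp.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
It is clear that (i) implies (ii). Every non-empty set of primes of $R$ has a minimal element.
So (ii) and Theorem \ref{5.1} give $\cd(I,M) \leq 1,$ which is (iii). If (iii) holds,
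then $H^j_I(M)$ is finitely generated for $j \neq 1,$ and (i) follows from Lemma \ref{2.1} (b).
\end{proof}

For arbitrary rings the same reasoning gives an analogue of the affineness criterion of
Goodman and Hartshorne \cite{GH}. Superheight one alone does not imply affineness (cf. \cite{Br}).

\begin{corollary} \label{5.2}
Let $I$ be a proper ideal of any Noetherian ring $R.$ Then $\Spec R \setminus V(I)$ is affine if and
only if $I$ has superheight at most one and $\mu^0(\fp,H^j_I(R)) < \infty$ for all
$j \geq 2$ and all $\fp.$
\end{corollary}

\begin{proof}
The conditions are necessary, since $\bight IS \leq \cd(IS,S) \leq \cd(I,R)$ for every
Noetherian $R$-algebra $S$ with $IS \neq S.$ Suppose that they hold and that $\cd(I,R) \geq 2.$
Localize at a minimal element of $\bigcup_{j \geq 2} \Supp H^j_I(R).$ Then the last
non-zero local cohomology module has degree at least two and is Artinian. This contradicts
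Theorem \ref{1.4} with $s=1.$
\end{proof}

Next we return to the endomorphism ring. Example 3.5 of \cite{S1}, where it is not
module-finite, is an instance of the following alternative.

\begin{corollary} \label{5.3}
Let $(R,\fm)$ be a complete normal Gorenstein local ring of dimension three. Let
$\bight I = 1$ and $B = \Hom_R(H^1_I(R),H^1_I(R)).$ Then the following are equivalent:
\begin{itemize}
\item[(i)] The socle of $H^2_\fm(H^1_I(R))$ is finite dimensional.
\item[(ii)] $B$ is a finitely generated $R$-module.
\item[(iii)] $R \to B$ is an isomorphism.
\item[(iv)] $\Spec R \setminus V(I)$ is affine.
\end{itemize}
\end{corollary}

\begin{proof}
We have $B \simeq D(H^2_\fm(H^1_I(R)))$ (cf. \cite[Theorem 3.2]{S1}), so (i) and (ii) are equivalent.
The Hartshorne-Lichtenbaum theorem \cite[Theorem 3.1]{H1}, applied to $R$ and to its
localizations, gives $H^3_I(R) = 0$ and $\Supp H^2_I(R) \subset \{\fm\}.$ Thus \eqref{ss}
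yields an exact sequence
\[
0 \to H^2_I(R) \to H^2_\fm(H^1_I(R)) \to E \to 0.
\]
If (i) holds, then $H^2_I(R)$ is Artinian, and Theorem \ref{1.2} gives (iv). If (iv) holds, then the
$R$-algebra $B$ is free of rank one as a module, which gives (iii). Clearly (iii) implies (ii).
\end{proof}

In higher height we pass from socles to Bass numbers by varying the ideal. We use
countable prime avoidance: in a complete local ring, an ideal contained in a countable
union of primes is contained in one of them (cf. \cite{SV}).

\begin{proposition} \label{5.4}
Let $R$ be a complete local ring and $M$ a finitely generated module. Suppose that
$\mu^0(\fp,H^j_J(M)) < \infty$ for all ideals $J,$ all $j$ and all $\fp.$ Then $(J,M)$ is
Bass finite for every ideal $J.$
\end{proposition}

\begin{proof}
Fix $\fp.$ By Lemma \ref{2.1} (a) it suffices to show that the $R_\fp$-module
$H^a_\fp(H^j_J(M)_\fp)$ is Artinian for all $a, j$ and $J.$ We use induction on $a.$ The case $a=0$ is the
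hypothesis.

Assume the claim for $a,$ and fix $j$ and $J.$ The modules $H^j_J(M)$ and $H^{j+1}_J(M)$ are
countably generated, so they have only countably many associated primes. Choose $x \in \fp$ outside
of all those among them that do not contain $\fp.$ Put $H = H^j_J(M)_\fp$ and
$H' = H^{j+1}_J(M)_\fp.$ Then $H^0_{xR}(H) = H^0_\fp(H)$ and $H^0_{xR}(H') = H^0_\fp(H').$
In the standard exact sequence
\[
0 \to H^1_{xR}(H) \to H^{j+1}_{J+xR}(M)_\fp \to H^0_{xR}(H') \to 0
\]
the last module is therefore Artinian. The induction hypothesis for $J+xR$ shows that
$H^a_\fp(H^1_{xR}(H))$ is Artinian. Finally, since $H^0_{xR}(H)$ is $\fp$-torsion, the spectral sequence
$H^p_\fp(H^q_{xR}(H)) \Rightarrow H^{p+q}_\fp(H)$ gives
$H^{a+1}_\fp(H) \simeq H^a_\fp(H^1_{xR}(H)).$ This completes the induction.
\end{proof}

Proposition \ref{5.4} and Theorem \ref{1.1} together prove Corollary \ref{1.3}.

\section{On the conjecture of Hellus and Schenzel}
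Let $(R,\fm,k)$ be a Gorenstein local ring of dimension $n,$ and let $I$ be a proper ideal
with $c = \height I$ and $d = n-c.$ The map $\phi$ is obtained by applying
$\Ext^n_R(k,\cdot)$ to the composite
\[
H^c_I(R)[-c] \to \RG_I(R) \to R.
\]
Schenzel pointed out its relation to Hochster's canonical element (cf.
\cite[Remark 6.3]{S1} and \cite{Ho2}), and the argument below follows this suggestion.

We use the existence of big Cohen-Macaulay modules, due to Hochster \cite{Ho1} in equal
characteristic and to Andr\'e \cite{An} in mixed characteristic. It states that every complete local
domain $(A,\mathfrak n)$ has a module $C$ with $C \neq \mathfrak nC$ on which a
system of parameters is a regular sequence.

\begin{proof}[Proof of Theorem \ref{1.5}]
By flat base change we may assume that $R$ is complete. Choose a prime $P \supset I$ with
$\dim R/P = d,$ and a big Cohen-Macaulay module $C$ over $R/P.$ Then $H^i_\fm(C) = 0$ for
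$i \neq d.$ By local duality
\[
\RHom_R(C,R) \simeq W[-c], \quad \text{where } W = D(H^d_\fm(C)).
\]
An element of $C \setminus \fm C$ defines a map $R \to C,$ and hence a morphism
$\theta : W[-c] \to R.$ Since $IW = 0,$ it factors through $\RG_I(R).$ The lowest
cohomology of this complex lies in degree $c,$ so $\theta$ factors even through $H^c_I(R)[-c].$
It therefore suffices to show that $\Ext^n_R(k,\theta)$ is surjective.

By adjunction, $\RHom_R(k,\theta)$ is the result of applying $\RHom_R(\cdot,R)$ to the morphism
$k \to k \Lotimes_R C.$ This morphism has a left inverse of the form
$k \Lotimes_R C \to C/\fm C \to k.$ So $\RHom_R(k,\theta)$ has a right inverse, and the
claim follows.
\end{proof}

\section{Examples}
Theorem \ref{1.2} produces infinite dimensional socles from geometric data, without any
computation of local cohomology.

\begin{example} \label{7.1}
Let $X$ be a smooth projective variety over an algebraically closed field, and let
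$Y \subset X$ be a non-zero effective divisor. Let $(R,\fm)$ be the local ring at the vertex of the
section ring of an ample line bundle $\mathcal L,$ and let $I$ be the ideal of the cone over $Y.$
Then $R$ is normal. For $j \geq 2$ the module
\[
H^j_I(R) \simeq \bigoplus_{r \in \mathbb Z} H^{j-1}(X \setminus Y, \mathcal L^r)
\]
is supported in $\{\fm\}.$ By Theorem \ref{1.2} all of these modules have finite dimensional socle
if and only if $X \setminus Y$ is affine.

Let $X$ be a surface and $Y$ an irreducible curve. Then $H^3_I(R) = 0,$ and $X \setminus Y$ is affine if and
only if $Y$ is ample (cf. \cite{G}). So the socle of $H^2_I(R)$ is infinite dimensional
for every irreducible curve that is not ample. Hartshorne's example is the case of a line on the quadric surface.
\end{example}

The quadric cone also has a small resolution. This alone forces an infinite socle.

\begin{example} \label{7.2}
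Let $R$ be an excellent normal local domain. Let $\pi : X \to \Spec R$ be a projective birational
morphism, with $X$ normal, whose exceptional locus $Z$ is non-empty and of codimension at least two.
Choose an ample effective Cartier divisor $Y'$ on $X$ that does not contain $Z.$ Then
$W = X \setminus Y'$ is affine, and $Y = \pi(Y')$ has pure codimension one.

Every fibre of positive dimension meets $Y'.$ Hence $\pi^{-1}(Y) = Y' \cup Z$ and
$\Spec R \setminus Y \simeq W \setminus Z.$ This scheme is not affine, because $W$ is normal and
$W \cap Z$ is non-empty of codimension at least two. For the ideal $I$ of $Y,$ some
number $\mu^0(\fp,H^j_I(R))$ is therefore infinite. By the existence of small
$\mathbb Q$-factorializations (cf. \cite[Corollary 1.4.3]{BCHM}), this applies to every local
ring of a complex variety with klt singularities that is not $\mathbb Q$-factorial.
\end{example}

The number of modules in Theorem \ref{1.4} cannot be lowered, and the bound of Corollary \ref{4.3}
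is attained.

\begin{example} \label{7.3}
Let $s \geq 2,$ $R = k[[x_1,\ldots,x_s,y_1,\ldots,y_s]]$ and
$I = (x_1,\ldots,x_s) \cap (y_1,\ldots,y_s).$ By Krull's height theorem $I$ has superheight $s.$
The Mayer-Vietoris sequence shows that $H^j_I(R) \neq 0$ exactly for $j = s$ and $j = 2s-1,$ and
that $H^{2s-1}_I(R) \simeq E.$ So $t = 2s-1 > s,$ and the $s-1$ modules
$H^{t-s+2}_I(R),\ldots,H^t_I(R)$ are Artinian.
\end{example}

Finally, the normality assumption cannot simply be omitted from Theorems \ref{1.1} and \ref{1.2}.

\begin{example} \label{7.4}
Let $R = k[[x,y,u,v]]/((x,y) \cap (u,v))$ and $I = (x,y,u)R,$ a prime of height one. The exact sequence
\[
0 \to R \to k[[x,y]] \oplus k[[u,v]] \to k \to 0
\]
shows that $H^2_I(R) \simeq H^2_{(x,y)}(k[[x,y]]),$ which is Artinian and non-zero. By
Lemma \ref{2.1} (b) the pair $(I,R)$ is Bass finite. But $\cd(I,R) = 2,$ and the dimension
inequality fails for $Q = (u,v)R.$ Here $s(I) = 2,$ in agreement with Theorem \ref{4.2}.
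\end{example}

\end{document}
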